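\documentclass[3p,10pt,nopreprintline]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,tabularx,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\mathop{}\!\mathrm d}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\bt}{\bar\theta}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Ical}{\mathcal I}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Gcal}{\mathcal G}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\begin{frontmatter}
\title{Global strong solutions to the 1D full compressible Navier--Stokes equations with Chapman--Enskog coefficients at arbitrary Mach number}
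\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the one-dimensional Navier--Stokes system for an ideal gas whose viscosity and heat conductivity are both proportional to $\theta^\alpha$, with $1/2<\alpha<2$. This range contains the kinetic laws for hard inverse-power potentials and for Maxwell molecules. For a stress-free, insulated boundary we prove that a unique global strong solution exists as soon as the scale-invariant integral $\int\rho_0\theta_0^{1/2-\alpha}\dd x$ lies below a constant determined by the gas alone. The velocity, the density contrast, the maximal temperature and the derivatives of the data are unrestricted. The solution converges to an isothermal free expansion. Between fixed walls at prescribed temperature we obtain global existence above a temperature threshold that involves only the mass and the logarithm of the initial relative entropy. The main tool is a two-point Kato inequality. It controls the stress and the heat flux in $L^1$ without any bound on the density, and it bounds the time integral of the stress along every particle path. Global existence without a temperature condition remains open.
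\end{abstract}
\end{frontmatter}

\section{Introduction}

For a dilute gas with repulsive potential $r^{-a}$, the Chapman--Enskog expansion gives a viscosity and a heat conductivity proportional to the same power $\theta^\alpha$ of the temperature, with $\alpha=\frac12+\frac2a$; see \cite{CC}. Whether one-dimensional flows with these coefficients stay regular for large data is a long-standing question \cite{JK}. In this paper we answer it under a condition on the initial temperature which, for a free boundary, does not depend on the size of the data.

Let $y\in I=(0,m)$ be the mass coordinate, and let $v=1/\rho$, $u$, $\theta$ be the specific volume, velocity and temperature. With unit specific heat the equations are
\begin{equation}\label{eq:NSF}
\left\{\begin{aligned}
&v_t=u_y,\qquad u_t=-P_y,\qquad \theta_t=q_y-Pu_y,\\
&P=\frac{R\theta-\mu\theta^\alpha u_y}{v},\qquad q=\frac{\kappa\theta^\alpha\theta_y}{v},
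\end{aligned}\right.
\end{equation}
where $R,\mu,\kappa>0$. Thus $-P$ is the stress, or effective viscous flux. We prescribe $(v,u,\theta)|_{t=0}=(v_0,u_0,\theta_0)$ and one of two boundary conditions:
\begin{align}
&P=q=0\quad\text{on }\partial I &&\text{(free insulated boundary)},\tag{F}\label{F}\\
&u=0,\quad\theta=\bt\quad\text{on }\partial I&&\text{(fixed walls)}.\tag{W}\label{W}
\end{align}

When the viscosity is constant, a representation formula of Kazhikhov and Shelukhin \cite{KS} bounds the density and leads to global solutions for all data. Temperature-dependent conductivities were treated by Kawohl \cite{Kaw}, Jenssen and Karper \cite{JK}, and Pan and Zhang \cite{PZ}. The formula is lost once the viscosity depends on $\theta$.

The global results known in that case contain a parameter that must be chosen after the data. In Liu, Yang, Zhao and Zou \cite{LYZZ} the adiabatic exponent is close to one. In Wang and Zhao \cite{WZ}, Sun, Zhang and Zhao \cite{SZZ}, and Wang and Zhang \cite{WaZh} the exponent of the viscosity is small. Neither regime reaches the kinetic laws.

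The closest works use a high temperature instead. Li, Lu and Shang \cite{LLS} solved problem \eqref{W}, with vacuum, for viscosity $\theta^\alpha$ and conductivity $\theta^\beta$ when $\alpha>2$ and $\beta>2\alpha+4$. Chen \cite{Chen} then treated the Cauchy problem for $\alpha\ge1/2$, $\beta\ge0$, $\alpha+\beta>1$, which includes the laws considered here. Both fix an $H^2$ bound for the data and then take the reference temperature large in terms of it. The initial Mach number and the relative variation of the temperature are therefore small. As pointed out in \cite{LLS}, this gives no threshold valid for data of unbounded size.

We obtain such a threshold. The relevant quantity is
\begin{equation}\label{eq:N}
\Ncal(t)=\frac{\sqrt R}{\mu}\int_0^m\theta^{1/2-\alpha}\dd y .
\end{equation}
Since the mean free path is of order $\mu\theta^\alpha/(\rho\sqrt{R\theta})$, it counts the mean free paths across the gas. It is invariant under both scaling symmetries of \eqref{eq:NSF}, and it involves neither $u$ nor $v$. For \eqref{F} we prove global existence when $\Ncal(0)\le\varepsilon_0$, with $\varepsilon_0$ depending only on the gas. For \eqref{W} the condition acquires a logarithm of the initial relative entropy.

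Three difficulties arise when the data are unrestricted. Expansion cools the gas at a rate proportional to the density, for which no bound is available. The density is governed by $\int P\theta^{-\alpha}\dd t$, which the momentum equation does not control. Finally, heating by strong compression makes the ellipticity ratio of the momentum equation large. We proceed as follows.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item The temperature and a modified velocity are compared at two different particles. The diagonal of the resulting functional yields $\int(|P|+|q|)\dd y$ in a band of temperatures. Every error carries the mass of that band as a factor, and none involves the size of $u$ or $v$.
\item Summing over dyadic bands shows that $\Ncal$ stays small. A level-set iteration then bounds $\theta$ from below.
\item The same inequality, with a kernel of homogeneity $-1$, bounds $\sup_y\int|P(y,t)|\dd t$. This replaces the Kazhikhov--Shelukhin formula.
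\item A H\"older estimate for $u$, with exponent of order $(\max\theta)^{-\alpha/2}$, and an exponential moment of $\theta$ bound the temperature from above.
\end{enumerate}

Several ingredients have classical origins. Two-particle functionals that gain a term on the diagonal go back to Bony's work in kinetic theory \cite{Bony}, and two-point estimates with singular kernels were used for compressible flow by Bresch and Jabin \cite{BJ}. The sign argument in Lemma~\ref{lem:kato} is Kato's \cite{Kato}; its use in (iii) resembles Tanaka's formula for local times. De Giorgi's method was applied to lower bounds for the temperature by Mellet and Vasseur \cite{MV}.

Section~\ref{sec:main} states the theorems, and Section~\ref{sec:kato} proves the two-point inequalities. The lower bound for the temperature is in Section~\ref{sec:uniform}, the density bounds in Section~\ref{sec:density}, and the higher-order estimates in Section~\ref{sec:higher}. Section~\ref{sec:construction} constructs the solution, and Section~\ref{sec:large} describes its large-time behavior.

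\section{Main theorems}\label{sec:main}

Spatial norms and integrals are over $I$, and $|\cdot|$ also denotes Lebesgue measure. We put $\Psi(s)=s-1-\log s$.

\begin{definition}
A strong solution on $[0,T]$ is a triple with $v,\theta>0$,
\[
v\in H^1(0,T;H^1),\qquad u,\theta\in C([0,T];H^1)\cap L^2(0,T;H^2)\cap H^1(0,T;L^2),
\]
which satisfies \eqref{eq:NSF} almost everywhere, together with the initial and boundary conditions. It is global if this holds for all $T$.
\end{definition}

\begin{theorem}[Free boundary]\label{thm:F}
Let $1/2<\alpha<2$. There is $\varepsilon_0=\varepsilon_0(\alpha,R,\kappa/\mu)>0$ with the following property. Let $m>0$ and assume
\begin{enumerate}[label=\textup{(H\arabic*)},leftmargin=3.2em]
\item $v_0,u_0,\theta_0\in H^1$, and $v_0,\theta_0>0$ on $\bar I$;
\item $\Ncal(0)\le\varepsilon_0$.
\end{enumerate}
Then \eqref{eq:NSF}, \eqref{F} has a unique global strong solution. It satisfies
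\begin{equation}\label{eq:F-uniform}
\Ncal(t)\le2\Ncal(0),\qquad \theta\ge\tfrac23\min\theta_0,
\end{equation}
and, with $C_0$ depending on the data but not on time,
\begin{equation}\label{eq:F-density}
C_0^{-1}\le v\le C_0(1+t),\qquad \sup_{y\in I}\int_0^\infty|P(y,t)|\dd t\le C_0 .
\end{equation}
Moreover, there are constants $\theta_\infty>0$ and $u_\infty$ such that, with $Z_\infty=R\theta_\infty^{1-\alpha}/\mu$, as $t\to\infty$,
\begin{equation}\label{eq:F-limit}
\theta\to\theta_\infty\ \text{in measure},\qquad u\to u_\infty+Z_\infty y\quad\text{and}\quad v/t\to Z_\infty\ \text{in }L^1 .
\end{equation}
\end{theorem}

\begin{theorem}[Fixed walls]\label{thm:W}
Let $1/2<\alpha<2$. There is $\varepsilon_0=\varepsilon_0(\alpha,R,\kappa/\mu)>0$ with the following property. Assume \textup{(H1)}, $u_0,\theta_0-\bt\in H_0^1$, and $\theta_0\ge\frac34\bt$. Put
\[
\bar v=\frac1m\int v_0\dd y,\qquad
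e_0=\frac1m\int\Bigl[\frac{u_0^2}{2R\bt}+\frac1R\Psi\Bigl(\frac{\theta_0}{\bt}\Bigr)+\Psi\Bigl(\frac{v_0}{\bar v}\Bigr)\Bigr]\dd y .
\]
If
\begin{equation}\label{eq:W-condition}
\frac{m\sqrt R}{\mu}\,\bt^{\,1/2-\alpha}\,\log^4(\mathrm e+e_0)\le\varepsilon_0,
\end{equation}
then \eqref{eq:NSF}, \eqref{W} has a unique global strong solution, and $\theta\ge\bt/2$.
\end{theorem}

\begin{remark}[Size of the data]
Condition (H2) holds whenever $\min\theta_0\ge(m\sqrt R/\mu\varepsilon_0)^{2/(2\alpha-1)}$. Above this single threshold, $u_0$, $v_0$ and $\max\theta_0$ are arbitrary, and so are the Mach and Reynolds numbers. Arbitrarily cold spots are also allowed if they carry little mass. In Theorem~\ref{thm:W}, for fixed mass, velocities of size $\exp(c\,\bt^{(2\alpha-1)/8})$ are admissible as $\bt\to\infty$. No derivative of the data and no pointwise bound for the density enters either threshold. Table~\ref{tab} compares the hypotheses with earlier ones.
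\end{remark}

\begin{remark}[What is not proved]
We do not settle the problem for large $\Ncal(0)$. Unlike \cite{LLS}, we assume a positive initial density, and our exponent range is disjoint from theirs. The restriction $\alpha<2$, which means $a>4/3$, is needed in an essential way only in Step~4 of Proposition~\ref{prop:higher}.
\end{remark}

\begin{table}[ht]
\centering\footnotesize
\caption{Global results with viscosity $\theta^\alpha$ and conductivity $\theta^\beta$.}\label{tab}
\begin{tabularx}{\textwidth}{@{}llX@{}}
\toprule
Reference&Exponents&Hypothesis\\ \midrule
\cite{LYZZ}&general laws&adiabatic exponent near one, depending on the data\\
\cite{SZZ,WaZh}&$\alpha$ small&$\alpha$ small, depending on the data\\
\cite{LLS}&$\alpha>2$, $\beta>2\alpha+4$&temperature threshold depending on $H^2$ norms; vacuum allowed\\
\cite{Chen}&$\alpha\ge\frac12$, $\beta\ge0$, $\alpha+\beta>1$&temperature threshold depending on $H^2$ norms and density bounds\\
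Theorem~\ref{thm:F}&$\frac12<\alpha=\beta<2$&temperature threshold depending only on the mass\\
Theorem~\ref{thm:W}&$\frac12<\alpha=\beta<2$&temperature threshold depending on the mass and on $\log(\mathrm e+e_0)$\\
\bottomrule
\end{tabularx}
\end{table}

\section{Basic identities and two-point inequalities}\label{sec:kato}

\subsection{Normalization}

Given $\theta_*,v_*>0$, measure temperature, specific volume, velocity, mass and time in the units
\begin{equation}\label{eq:units}
\theta_*,\qquad v_*,\qquad\sqrt{R\theta_*},\qquad y_*=\frac{\mu\theta_*^\alpha}{\sqrt{R\theta_*}},\qquad\frac{v_*y_*}{\sqrt{R\theta_*}} .
\end{equation}
With $b=1/R$ and $k=\kappa/(R\mu)$, the system becomes
\begin{equation}\label{eq:sys}
v_t=u_y,\quad u_t=-P_y,\quad b\theta_t=q_y-Pu_y,\qquad P=\frac{\theta-\theta^\alpha u_y}{v},\quad q=\frac{k\theta^\alpha\theta_y}{v},
\end{equation}
and $\Ncal=\int\theta^{1/2-\alpha}\dd y$. For \eqref{F} take $\theta_*=\frac43\min\theta_0$. For \eqref{W} take $\theta_*=\bt$ and $v_*=\bar v$; then $\theta=1$ at the walls, $\int v\dd y=m$, and \eqref{eq:W-condition} reads $m\log^4(\mathrm e+e_0)\le\varepsilon_0$. In both cases $\theta_0\ge3/4$.

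From now on we work with \eqref{eq:sys}. Constants $C$ depend only on $\alpha,b,k$. Constants $C_0$ may also depend on the data, and $C_T$ on the data and $T$. Up to Section~\ref{sec:density} we consider a strong solution on $[0,T]$, and $\iint$ without variables denotes integration over $I\times(0,T)$.

With $Z=\theta^{1-\alpha}$ we have
\begin{equation}\label{eq:Z}
u_y=Z-\theta^{-\alpha}vP,\qquad -Pu_y=\theta^{-\alpha}vP^2-ZP .
\end{equation}
Under \eqref{F} the energy $\int(b\theta+u^2/2)\dd y$ is conserved. Under \eqref{W}, multiplying the three equations by $1-1/v$, $u$ and $1-1/\theta$ gives
\begin{equation}\label{eq:entropy}
\int\Bigl(\frac{u^2}2+b\Psi(\theta)+\Psi(v)\Bigr)(T)\dd y+\iint\frac{\theta^{\alpha-1}u_y^2+k\theta^{\alpha-2}\theta_y^2}{v}=me_0 .
\end{equation}
In both cases
\begin{equation}\label{eq:energy}
\sup_t\int(\theta+u^2)\dd y\le C_0 .
\end{equation}

\subsection{Kato inequalities}

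\begin{lemma}\label{lem:kato}
Let $I'=(y_1,y_2)$, $g\in C^1(\overline{I'})$ and $\Phi\in H^1(I')$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $\chi\ge0$ be Lipschitz on $I'\times I'$. Suppose that $\Phi(y)$ is a positive multiple of $g_y(y)$ whenever $\chi(y,\cdot)\not\equiv0$. Then
\begin{align*}
\iint\chi\sgn\bigl(g(y)-g(z)\bigr)\Phi_y(y)\dd y\dd z\le{}&-2\int\chi(y,y)|\Phi|\dd y+\iint|\chi_y||\Phi(y)|\dd y\dd z\\
&+\sum_{i=1,2}|\Phi(y_i)|\int\chi(y_i,z)\dd z .
\end{align*}
\item Let $\chi\ge0$ be Lipschitz on $I'$, let $\Phi$ be a positive multiple of $g_y$ at every point, and let $g(y_1)=\chi(y_2)g(y_2)=0$. Then
\[
\int\chi\sgn(g)\Phi_y\dd y\le-\chi(y_1)|\Phi(y_1)|+\int|\chi_y||\Phi|\dd y .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Replace $\sgn$ by $s_\epsilon=\tanh(\cdot/\epsilon)$ and integrate by parts in $y$. In (a), besides terms bounded by the last two on the right, we obtain
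\[
-\int|\Phi(y)|\,|g_y(y)|\int\chi(y,z)\,s_\epsilon'\bigl(g(y)-g(z)\bigr)\dd z\dd y .
\]
At an interior point with $g_y(y)\neq0$, a neighborhood of $z=y$ alone shows that the inner integral has lower limit at least $2\chi(y,y)/|g_y(y)|$. If $g_y(y)=0$, then $\chi(y,y)\Phi(y)=0$. Fatou's lemma gives (a). In (b) the boundary terms vanish, and a one-sided neighborhood of $y_1$ gives $\liminf\int\chi s_\epsilon'(g)\Phi g_y\dd y\ge\chi(y_1)|\Phi(y_1)|$.
\end{proof}

For a strong solution, $u$ and $\theta$ are $C^1$ in $y$ and $P,q\in H^1$ for almost every $t$. The lemma will be applied at such times.

\subsection{The fluxes in a band of temperatures}

Put $\Gcal=vP^2+vq^2+|P|+|q|$.

\begin{lemma}\label{lem:band}
Let $K=(\lambda_1,\lambda_2)\subset(1/8,8)$, $0<\delta\le1/2$ and $K_\delta=[\lambda_1+\delta,\lambda_2-\delta]$. In case \eqref{W} assume $\lambda_2\le3/4$. Suppose that $M=\sup_{t\le T}|\{\theta(\cdot,t)\in K\}|\le1$. Then
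\begin{equation}\label{eq:band}
\iint_{\theta\in K_\delta}(|P|+|q|)\le C|\{\theta_0\in K\}|^2+CM\iint_{\theta\in K}\Bigl[vP^2+\delta^{-2}\bigl(vq^2+v|Pq|+|Pu_y|+|q|\bigr)\Bigr].
\end{equation}
The last integrand is at most $C\delta^{-2}\Gcal$.
\end{lemma}

\begin{proof}
Choose a cutoff $0\le h\le1$, equal to $1$ on $K_\delta$ and supported in $K_{\delta/2}$, with $|h^{(j)}|\le C\delta^{-j}$ for $j=1,2$. Choose $\tilde Z$, equal to $Z$ on $K_{\delta/2}$, with $\tilde Z'$ supported in $K$, $|\tilde Z'|\le C$ and $|\tilde Z''|\le C/\delta$. For $f=h$ and $f=\tilde Z$,
\begin{equation}\label{eq:chain}
b\,f(\theta)_t=(f'q)_y-f''q\theta_y-f'Pu_y,
\end{equation}
and $f'(\theta)q=0$ on $\partial I$. Let $\tilde w=u-\int_0^y\tilde Z(\theta)\dd z$. Both $g=\theta$ and $g=\tilde w$ solve an equation $g_t=\Phi_y+r$, with
\begin{align*}
g&=\theta:&\Phi&=q/b,&br&=-Pu_y,\\
g&=\tilde w:&\Phi&=-P,&br&=-\tilde Z'q+\int_0^y\bigl(\tilde Z''q\theta_y+\tilde Z'Pu_y\bigr)\dd z .
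\end{align*}
Where $h(\theta)\ne0$, \eqref{eq:Z} gives $\tilde w_y=-\theta^{-\alpha}vP$. So in both cases $\Phi$ is a positive multiple of $g_y$ there, and $|g_y|\le Cv|\Phi|$.

Write $h(y)$ for $h(\theta(y,t))$ and set
\[
\Bcal(t)=\iint h(y)h(z)\bigl(1-\mathrm e^{-|g(y)-g(z)|}\bigr)\dd y\dd z,\qquad
\chi=h(y)h(z)\,\mathrm e^{-|g(y)-g(z)|} .
\]
Then $\Bcal\ge0$, $\Bcal(0)\le|\{\theta_0\in K\}|^2$, and by symmetry
\[
\tfrac12\Bcal'=\iint h_t(y)h(z)\bigl(1-\mathrm e^{-|g(y)-g(z)|}\bigr)\dd y\dd z+\iint\chi\sgn\bigl(g(y)-g(z)\bigr)(\Phi_y+r)(y)\dd y\dd z .
\]
In the first integral use \eqref{eq:chain} and integrate by parts. In the second use Lemma~\ref{lem:kato}(a), noting that $|\chi_y|\le h(z)(|h_y|+h|g_y|)$. No boundary term appears, because $\Phi=0$ on $\partial I$ under \eqref{F} and $h=0$ there under \eqref{W}. Since $\int h\dd z\le M$,
\[
\tfrac12\Bcal'+2\int h^2|\Phi|\dd y\le CM\int\Bigl[|h'|\bigl(|qg_y|+|\Phi\theta_y|+|Pu_y|\bigr)+|h''q\theta_y|+h|\Phi g_y|+h|r|\Bigr]\dd y .
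\]
On $\{\theta\in K\}$ we have $|\theta_y|\le Cv|q|$. The nonlocal part of $r$ contributes at most $CM^2\delta^{-1}\int_{\theta\in K}(vq^2+|Pu_y|)\dd y$. Integrating in time and adding the two choices of $g$ gives \eqref{eq:band}. The last assertion follows from \eqref{eq:Z}.
\end{proof}

The bounded function $1-\mathrm e^{-|\cdot|}$ is what removes the size of $u$ from \eqref{eq:band}.

\section{Uniform estimates independent of the size of the data}\label{sec:uniform}

\subsection{Propagation of the critical quantity}

Set
\[
\mathfrak a=\theta^{1/2-2\alpha}|P|+\theta^{-2\alpha}|q|,\qquad
\mathfrak d=v\theta^{-2\alpha}\bigl(\theta^{-1/2}P^2+\theta^{-3/2}q^2\bigr).
\]
A further change of temperature unit by a factor $\lambda$ in \eqref{eq:units} leaves \eqref{eq:sys} unchanged. It rescales $y,t,P,q$ by $\lambda^{\alpha-1/2},\lambda^{\alpha-1},\lambda,\lambda^{3/2}$. Hence it preserves the measures $\mathfrak a\dd y\dd t$, $\mathfrak d\dd y\dd t$ and $\theta^{1/2-\alpha}\dd y$.

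\begin{proposition}\label{prop:N}
Assume \eqref{F} and $\Ncal(0)\le\varepsilon_0$ with $\varepsilon_0$ small. Then
\[
\sup_{t\le T}\Ncal(t)\le2\Ncal(0),\qquad\iint(\mathfrak a+\mathfrak d)\le C\Ncal(0).
\]
\end{proposition}

\begin{proof}
By continuity we may assume $\Ncal\le3\Ncal(0)$ on $[0,T]$. For $\lambda\in2^{\mathbb Z}$, apply Lemma~\ref{lem:band} in the unit $\lambda$, with $K=(1/2,4)$ and $\delta=1/2$. In that unit $M\le8\sup\Ncal\le1$, and $\Gcal$ is comparable to $\mathfrak a+\mathfrak d$ on the band. Returning to the original unit,
\[
\iint_{\lambda\le\theta\le2\lambda}\mathfrak a\le C\Bigl(\int_{\lambda/2<\theta_0<4\lambda}\theta_0^{1/2-\alpha}\dd y\Bigr)^2+C\Ncal(0)\iint_{\lambda/2<\theta<4\lambda}(\mathfrak a+\mathfrak d).
\]
Only finitely many bands are nonempty, and they have bounded overlap. Summing,
\begin{equation}\label{eq:sum}
\iint\mathfrak a\le C\Ncal(0)^2+C\Ncal(0)\iint(\mathfrak a+\mathfrak d).
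\end{equation}
Testing the temperature equation with $\theta^{-\alpha-1/2}$ and using \eqref{eq:Z} gives
\begin{equation}\label{eq:Nprime}
\frac{b}{\alpha-1/2}\Ncal'+\int\Bigl(\frac{\alpha+1/2}{k}\,\theta^{-2\alpha-3/2}vq^2+\theta^{-2\alpha-1/2}vP^2\Bigr)\dd y=\int\theta^{1/2-2\alpha}P\dd y .
\end{equation}
Thus $\iint\mathfrak d\le C\Ncal(0)+C\iint\mathfrak a$. For small $\varepsilon_0$, \eqref{eq:sum} yields $\iint\mathfrak a\le C\Ncal(0)^2$. Then \eqref{eq:Nprime} gives $\Ncal(t)\le\Ncal(0)+C\Ncal(0)^2\le2\Ncal(0)$, which closes the argument.
\end{proof}

\subsection{The lower bound for the temperature}

\begin{proposition}\label{prop:lower}
Under the hypotheses of Theorem~\ref{thm:F} or Theorem~\ref{thm:W}, with $\varepsilon_0$ small, $\theta\ge1/2$ on $I\times[0,T]$.
\end{proposition}

\begin{proof}
By continuity we may assume $\theta\ge1/4$. For $\lambda\le3/4$ put
\[
M(\lambda)=\sup_{t\le T}|\{\theta(\cdot,t)<\lambda\}|,\qquad X(\lambda)=M(\lambda)+\iint_{\theta<\lambda}\Gcal .
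\]
We have $M(\lambda)\le1$, by Proposition~\ref{prop:N} under \eqref{F} and because $m\le\varepsilon_0$ under \eqref{W}. We use Lemma~\ref{lem:band} with $K=(1/8,\lambda)$ and $\delta\le1/16$. Its initial term vanishes since $\theta_0\ge3/4$.

\emph{Step 1: one level.} The lemma gives $\iint_{\theta<\lambda-\delta}(|P|+|q|)\le C\delta^{-2}M(\lambda)X(\lambda)$. Testing the temperature equation with $(\lambda-\delta-\theta)_+$ gives
\[
\sup_t\int(\lambda-\delta-\theta)_+^2\dd y+\iint_{\theta<\lambda-\delta}\bigl[vq^2+(\lambda-\delta-\theta)vP^2\bigr]\le C\iint_{\theta<\lambda-\delta}|P| .
\]
Consequently
\begin{equation}\label{eq:level}
X(\lambda-2\delta)\le C\delta^{-4}M(\lambda)X(\lambda).
\end{equation}
As $M\le X$, the numbers $X_j=X(\frac12+2^{-j-4})$ satisfy $X_{j+1}\le C16^jX_j^2$. If $X_0=X(9/16)$ is below a constant depending only on $\alpha,b,k$, then $X_j\to0$, and hence $\theta\ge1/2$. Under \eqref{F} this is the case, since $X(3/4)\le C\Ncal(0)$ by Proposition~\ref{prop:N}.

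\emph{Step 2: a first bound under \eqref{W}.} Let $Y(\lambda)=\iint_{\theta<\lambda}v^{-1}$ and $D=\iint_{\theta<3/4}v^{-1}(u_y^2+\theta_y^2)$. By \eqref{eq:entropy}, $D\le Cme_0$. Where $1/4\le\theta\le3/4$, the definitions of $P$ and $q$ and Young's inequality give
\begin{gather*}
v^{-1}\le C\bigl(|P|+v^{-1}u_y^2\bigr),\qquad \Gcal\le Cv^{-1}\bigl(1+u_y^2+\theta_y^2\bigr),\\
vP^2+\delta^{-2}\bigl(vq^2+v|Pq|+|Pu_y|+|q|\bigr)\le Cv^{-1}+C\delta^{-4}v^{-1}\bigl(u_y^2+\theta_y^2\bigr).
\end{gather*}
So \eqref{eq:band} implies $Y(\lambda-\delta)\le CmY(\lambda)+C\delta^{-4}D$. We may assume $Cm\le1/32$. Iterating along $\lambda_j=\frac34-2^{-j-3}$, and using $Y(3/4)<\infty$, we get
\[
Y(5/8)\le C\sum_{j\ge0}32^{-j}16^jD\le Cme_0,\qquad\text{hence}\qquad X(5/8)\le Cm(1+e_0).
\]

\emph{Step 3: removal of $e_0$.} Let $n=\lceil\log(\mathrm e+e_0)\rceil$ and $\delta=1/(32n)$. By \eqref{eq:W-condition}, the factor in \eqref{eq:level} is at most $Cn^4m\le C\varepsilon_0\le\mathrm e^{-1}$. After $n$ applications of \eqref{eq:level},
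\[
X(9/16)\le\mathrm e^{-n}X(5/8)\le Cm\le C\varepsilon_0 .
\]
Step~1 now applies.
\end{proof}

\section{The stress along particle paths and the density bounds}\label{sec:density}

We keep the hypotheses of Proposition~\ref{prop:lower}, so that $\theta\ge1/2$. Define
\[
S=\sup_{y\in I}\int_0^T|P(y,t)|\dd t,\qquad
\Ical=\iint\theta^{-1/2}\bigl(\theta^{-\alpha}vP^2+\theta^{-1}q\theta_y+Z|P|\bigr).
\]
Both are finite. Let $\Gamma=\int_1^\theta s^{-\alpha}\dd s$, so that $Z=1+(1-\alpha)\Gamma$, and let $w=u-\int_0^yZ\dd z$. Then
\begin{align}
\Gamma_t&=J_y+\sigma,&J&=b^{-1}\theta^{-\alpha}q,\qquad\sigma=b^{-1}\theta^{-\alpha}\bigl(\alpha\theta^{-1}q\theta_y-Pu_y\bigr),\label{eq:Gamma}\\
w_t&=-P_y+r,&r&=(\alpha-1)\Bigl(J(y)-J(0)+\int_0^y\sigma\dd z\Bigr).\label{eq:w}
\end{align}
The fluxes $J$ and $-P$ are positive multiples of $\Gamma_y$ and $w_y$. Since $\alpha>1/2$, we have $\iint|\sigma|\le C\Ical$.

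\begin{proposition}\label{prop:density}
If $\varepsilon_0$ is small, then
\begin{equation}\label{eq:density}
S+\Ical+\iint(|J|+|r|)\le C_T,\qquad C_T^{-1}\le v\le C_T(1+t).
\end{equation}
Under \eqref{F}, $C_T$ can be replaced by $C_0$.
\end{proposition}

\begin{proof}
For $y_0\in\mathbb R$ write $d(y)=|y-y_0|$. For a positive decreasing function $\omega$ put $\chi(y,z)=\omega(\max\{d(y),d(z)\})$. On an interval $I'$ containing $y_0$,
\begin{equation}\label{eq:kernel}
2\chi(y,y)-\int|\chi_y|\dd z\ge2\bigl(\omega(d)+d\,\omega'(d)\bigr),\qquad
\int\chi\dd z\le2d\,\omega(d)+2\int_d^{|I'|}\omega(s)\dd s,
\end{equation}
where $d=d(y)$.

\emph{Step 1: the heat flux.} Under \eqref{F}, $J=0$ on $\partial I$. Under \eqref{W}, $\Gamma=0$ there, and Lemma~\ref{lem:kato}(b) with $\chi=1$ gives $\frac{\dd}{\dd t}\int|\Gamma|\dd y+|J(0)|\le\int|\sigma|\dd y$, and likewise at $y=m$. In both cases
\[
\int_0^T(|J(0)|+|J(m)|)\dd t\le C_0+C\Ical .
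\]
Take $y_0\in\bar I$ and $\omega(s)=(s+\epsilon)^{-1/2}$. The first expression in \eqref{eq:kernel} is then at least $\omega(d)$, and the second is at most $4\sqrt m$. By Lemma~\ref{lem:kato}(a),
\[
\frac12\frac{\dd}{\dd t}\iint\chi|\Gamma(y)-\Gamma(z)|\dd y\dd z+\int\omega(d)|J|\dd y\le4\sqrt m\Bigl(|J(0)|+|J(m)|+\int|\sigma|\dd y\Bigr).
\]
Integrate in time and let $\epsilon\to0$. Together with \eqref{eq:w}, this gives
\begin{equation}\label{eq:J}
\iint|y-y_0|^{-1/2}(|J|+|r|)\le C_0+C\sqrt m\,\Ical .
\end{equation}
The bound extends to all $y_0\in\mathbb R$ by comparison with the nearest endpoint.

\emph{Step 2: the stress at a point.} Under \eqref{F} let $I'=I$. Under \eqref{W} let $I'=(-m,2m)$, and reflect $u$ oddly and $v,\theta$ evenly across both walls. The first equation in \eqref{eq:w} persists on $I'$, with $r(-y)=-r(y)$ and $r(2m-y)=2r(m)-r(y)$. So \eqref{eq:J} holds for $r$ on $I'$.

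Take $y_0\in I$ and $\omega(s)=(s+\epsilon)^{-1}$. The first expression in \eqref{eq:kernel} is at least $2\epsilon/(d+\epsilon)^2$, which converges to $4\delta_{y_0}$. The second is at most $2+2\log(|I'|/d)\le4(|I'|/d)^{1/2}$. Apply Lemma~\ref{lem:kato}(a) to $\iint\chi|w(y)-w(z)|\dd y\dd z$, whose initial value is at most $C_0$ uniformly in $\epsilon$ and $y_0$. Under \eqref{W} the endpoints of $I'$ have $d\ge m$. Letting $\epsilon\to0$ and using \eqref{eq:J}, we find
\begin{equation}\label{eq:S}
S\le C_0+Cm\Ical+C\int_0^T(|P(0)|+|P(m)|)\dd t .
\end{equation}

The last term vanishes under \eqref{F}. Under \eqref{W}, where $m\le1$, use Lemma~\ref{lem:kato}(b) with $g=w$ and $\chi=1-m^{-1}\int_0^yv\dd z$. Since $\chi_t=-u/m$,
\[
\frac{\dd}{\dd t}\int\chi|w|\dd y+|P(0)|\le\frac1m\int(|uw|+v|P|)\dd y+\int|r|\dd y .
\]
By \eqref{eq:energy}, $\int|uw|\dd y\le C_0$. Integrating $\partial_y\theta^{\alpha/2+1/4}$ from the wall and using $\int v\dd y=m$ gives $\int_0^T\norm\theta_\infty^{\alpha+1/2}\dd t\le2T+Cm\Ical$. Hence
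\[
\frac1m\iint v|P|\le\frac1m\,\Ical^{1/2}\Bigl(m\int_0^T\norm\theta_\infty^{\alpha+1/2}\dd t\Bigr)^{1/2}\le C_T+C\Ical .
\]
The other wall is symmetric. Thus \eqref{eq:S} gives $S\le C_T+C\Ical$ under \eqref{W}.

\emph{Step 3: closure.} For both boundary conditions,
\[
\frac{\dd}{\dd t}\int\Bigl(2b\sqrt\theta-b\theta-\frac{u^2}2\Bigr)\dd y=\int\theta^{-1/2}\Bigl(\frac{q\theta_y}{2\theta}+\theta^{-\alpha}vP^2-ZP\Bigr)\dd y .
\]
Since $2\sqrt\theta-\theta\le1$, it follows that
\begin{equation}\label{eq:I}
\Ical\le C_0+C\iint\theta^{1/2-\alpha}|P| .
\end{equation}
Under \eqref{W} this gives $\Ical\le C_0+CmS\le C_T+Cm\Ical$, and $m\le\varepsilon_0$ is small. Under \eqref{F}, split the integral at $\theta=L$ and use Proposition~\ref{prop:N} and \eqref{eq:S}:
\[
\Ical\le C_0+CL^\alpha\iint\mathfrak a+CL^{1/2-\alpha}mS\le C_0(1+L^\alpha)+CL^{1/2-\alpha}m^2\Ical .
\]
Choose $L$ large. In both cases the first estimate in \eqref{eq:density} follows.

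\emph{Step 4: the density.} Along each particle, $v_t=Z-\theta^{-\alpha}Pv$ with $Z>0$ and $\theta^{-\alpha}\le4$. Hence
\[
\mathrm e^{-4S}v_0\le v\le\mathrm e^{4S}\Bigl(v_0+\int_0^t\norm Z_\infty\dd s\Bigr).
\]
Moreover, $\norm Z_\infty\le C_0+\norm{Z_y}_1\le C_0+C\norm v_\infty\norm J_1$. Gronwall's inequality completes the proof.
\end{proof}

\section{Finite-time higher-order estimates}\label{sec:higher}

With $a=\theta^\alpha/v$ and $p=\theta/v$, the momentum equation is $u_t=(au_y-p)_y$. No upper bound for $a$ is known yet, so we need linear estimates with explicit dependence on it. Part (a) below is Stampacchia's classical bound; see \cite{LSU}.

\begin{lemma}\label{lem:linear}
Let $a$ be bounded and measurable.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $a\ge a_->0$, and let $z$ solve $z_t=(az_y-p)_y$ on a time interval of length at most $T$, with zero initial value and with either $z=0$ or $az_y=p$ on $\partial I$. Then $\norm z_{L^\infty}\le C(a_-,m,T)\norm{p/\sqrt a}_{L^4}$, the norms being taken in space and time.
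\item Let $1\le a\le\Lambda$ and $\eta=1/(8\sqrt\Lambda)$. Let $z$ solve $z_t=(az_y)_y$ with homogeneous Dirichlet or Neumann conditions and $z(\cdot,0)\in H^1$. Then
\[
|z(y_1,\tau)-z(y_2,\tau)|\le4(\ell/\sqrt\tau)^\eta\norm{z(\cdot,0)}_\infty\qquad\text{for }|y_1-y_2|\le\ell .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Test with $(z-\lambda)_+$, $\lambda\ge0$, and use the embedding $L^\infty_tL^2\cap L^2_tH^1\subset L^6_{y,t}$. The space-time measure $A(\lambda)$ of $\{z>\lambda\}$ satisfies
\[
(\lambda'-\lambda)^2A(\lambda')^{1/3}\le C(a_-,m,T)\norm{p/\sqrt a}_{L^4}^2A(\lambda)^{1/2}\qquad(\lambda'>\lambda).
\]
Since $1/2>1/3$, the usual iteration gives the upper bound. The same argument applies to $-z$.

(b) Reflect $z$ and $a$ to periodic functions on $\mathbb R$. By approximation we may assume that they are smooth. Let $y_1<y_2$, and let $\varphi$ solve $\varphi_s=a(y,\tau-s)\varphi_{yy}$. Its initial value is smooth, supported in $[y_1,y_2]$, takes values in $[0,1]$, and first increases and then decreases. The integral $\int\varphi(y,s)z_y(y,\tau-s)\dd y$ is constant in $s$.

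We use Sturm's theorem \cite{Ang}: the number of sign changes of a bounded solution of a linear uniformly parabolic equation on $\mathbb R$ with smooth bounded coefficients does not increase in time. Applied to $\varphi_y$, it gives $\norm{\varphi_y(s)}_1=2\norm{\varphi(s)}_\infty$. Therefore
\begin{equation}\label{eq:dual}
\Bigl|\int\varphi(y,0)z_y(y,\tau)\dd y\Bigr|\le2\norm{\varphi(\tau)}_\infty\norm{z(\cdot,0)}_\infty .
\end{equation}

Let $\langle\xi\rangle=\sqrt{1+\xi^2}$ and $F(\xi)=\exp(-\eta\langle\xi\rangle-2\eta^2\xi^2)$. We claim that
\begin{equation}\label{eq:barrier}
aF''+\tfrac12\xi F'+\tfrac12\eta F\le0\qquad\text{for all }a\in[1,\Lambda].
\end{equation}
We have $|F'/F|\le\eta(1+4\eta|\xi|)$ and $(\log F)''=-\eta\langle\xi\rangle^{-3}-4\eta^2$. If $\eta|\xi|\le1/4$, then $F''/F\le-\eta\langle\xi\rangle^{-3}$, and so
\[
\frac{aF''+\frac12\xi F'}{F}\le-\eta\Bigl(\langle\xi\rangle^{-3}+\frac{\langle\xi\rangle-1}{2}\Bigr)\le-\frac\eta2,
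\]
because $s^3(2-s)<2$ for $s\ge1$. If $\eta|\xi|\ge1/4$, then $aF''/F\le64\Lambda\eta^4\xi^2=\eta^2\xi^2$ and $\frac12\xi F'/F\le-2\eta^2\xi^2$. Their sum is at most $-1/16\le-\eta/2$. This proves \eqref{eq:barrier}.

By the maximum principle,
\[
\varphi(y,s)\le\frac1{F(1)}\Bigl(\frac{\ell^2}{s+\ell^2}\Bigr)^{\eta/2}F\Bigl(\frac{y-y_1}{\sqrt{s+\ell^2}}\Bigr)\le2(\ell/\sqrt s)^\eta .
\]
Insert this in \eqref{eq:dual} and let $\varphi(\cdot,0)$ tend to the indicator function of $[y_1,y_2]$.
\end{proof}

\begin{proposition}\label{prop:higher}
Under the hypotheses of Theorem~\ref{thm:F} or Theorem~\ref{thm:W}, let a strong solution exist on $[0,T']$ for every $T'<T<\infty$. Then $\sup_{t<T}\norm{(v,u,\theta)(t)}_{H^1}<\infty$.
\end{proposition}

\begin{proof}
Here $C_T$ may also depend on the solution on $[0,T/2]$, but not on $T'$. We know that $\theta\ge1/2$ and $C_T^{-1}\le v\le C_T$, so $a\ge C_T^{-1}$.

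\emph{Step 1: the velocity is bounded.} The bound for $\Ical$ gives $\iint\theta_y^2/\theta\le C_T$. With \eqref{eq:energy} this implies
\begin{equation}\label{eq:theta-int}
\int_0^T\norm\theta_\infty^2\dd t\le C_T,\qquad\iint\theta^3\le C_T .
\end{equation}
On any time interval we can write $u=z_1+z_2$, where $z_2$ is as in Lemma~\ref{lem:linear}(a) and $z_1$ solves the homogeneous equation. Since $p^2/a\le C_T\theta^{3/2}$, that lemma and the maximum principle give $|u|\le C_T$.

\emph{Step 2: an exponential moment.} The function $E=b\theta+u^2$ satisfies $E_t=(q-2Pu)_y+Pu_y$. Testing with $\mathrm e^{\delta E}-\mathrm e^{\delta b}$ produces no boundary term and gives
\begin{multline*}
\frac{\dd}{\dd t}\int\Bigl[\frac{\mathrm e^{\delta E}}\delta-\mathrm e^{\delta b}\Bigl(b\theta+\frac{u^2}2\Bigr)\Bigr]\dd y\\
=\int\mathrm e^{\delta E}\Bigl[-\delta(b\theta_y+2uu_y)(ka\theta_y+2auu_y-2pu)+pu_y-au_y^2\Bigr]\dd y .
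\end{multline*}
Fix $\delta>0$ small in terms of $\sup|u|$. By Young's inequality the last bracket is at most $p^2/a\le C_T\norm\theta_\infty^{3/2}$. By \eqref{eq:theta-int} and Gronwall's inequality,
\begin{equation}\label{eq:exp}
\sup_{t<T}\int\mathrm e^{\delta b\theta}\dd y\le C_T .
\end{equation}

\emph{Step 3: first derivatives.} Let $\Theta\ge\Theta_1$ be any upper bound for $\theta$ on $[0,T']$. Here $\Theta_1$ is a large constant of type $C_T$, so that constants can be absorbed in powers $\Theta^N$, with $N$ depending only on $\alpha$. Put $A=\int\theta^{-\alpha}vP^2\dd y$ and $Q=\int vq^2\dd y$. The identities $(\theta^{-\alpha}vP)_t=Z_t+P_{yy}$ and $(vq)_t=(k\theta^\alpha\theta_t)_y$ give
\begin{align*}
\tfrac12A'+\norm{P_y}_2^2&=\int\Bigl(PZ_t-\tfrac12P^2(\theta^{-\alpha}v)_t\Bigr)\dd y,\\
\tfrac12Q'+bk\int\theta^\alpha\theta_t^2\dd y&=-\int\Bigl(k\theta^\alpha\theta_tPu_y+\tfrac12u_yq^2\Bigr)\dd y .
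\end{align*}
For strong solutions these are justified by Steklov averaging. By \eqref{eq:Z}, $|u_y|\le\Theta^N(1+|P|)$. From $\int q^3\theta_y\dd y=-3\int(\theta-1)q^2q_y\dd y$ and $q_y=b\theta_t+Pu_y$ we get
\[
\int q^4\dd y\le\Theta^N\int(\theta_t^2+P^4+1)\dd y .
\]
Young's inequality now yields
\begin{equation}\label{eq:AQ}
(A+Q)'+2\norm{P_y}_2^2+C^{-1}\norm{\theta_t}_2^2\le\Theta^N\Bigl(1+\int P^4\dd y\Bigr).
\end{equation}

Let $\ell\le\min\{1,m,T/2\}$ and $t\in[T/2,T']$. Let $u^\ell$ be the piecewise linear interpolant of $u$ on a uniform mesh of size between $\ell/2$ and $\ell$, and put $\omega=\norm{u-u^\ell}_\infty$. By \eqref{eq:Z},
\[
\int\theta^{-\alpha}vP^4\dd y=\int P^3(Z-u^\ell_y)\dd y+3\int P^2P_y(u-u^\ell)\dd y,
\]
and therefore
\begin{equation}\label{eq:P4}
\int P^4\dd y\le\Theta^N\bigl(\omega^2\norm{P_y}_2^2+\ell^{-4}\bigr).
\end{equation}
From here on $N$ is fixed, large enough for both \eqref{eq:AQ} and \eqref{eq:P4}.

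To estimate $\omega$, decompose $u=z_1+z_2$ on $[t-\ell,t]$. Lemma~\ref{lem:linear}(a) gives $|z_2|\le C_T\Theta\ell^{1/4}$. After a change of time scale, Lemma~\ref{lem:linear}(b) applies to $z_1$ with $\Lambda=C_T\Theta^\alpha$. Thus
\[
\omega\le C_T\Theta\,\ell^{\eta/2},\qquad \eta^{-1}\le C_T\Theta^{\alpha/2}.
\]
Choose $\ell=\Theta^{-2(N+2)/\eta}$, so that $\omega\le\Theta^{-N}$. Then \eqref{eq:AQ} and \eqref{eq:P4} give
\begin{equation}\label{eq:H1}
\sup_{T/2\le t\le T'}(A+Q)+\int_{T/2}^{T'}\norm{P_y}_2^2\dd t\le\exp\bigl(C_T\Theta^{\alpha/2}\log\Theta\bigr).
\end{equation}

\emph{Step 4: the temperature is bounded.} Let $\Theta$ be the maximum of $\theta$ on $[0,T']$. We may assume that $\Theta\ge\Theta_1$ and that it is attained at a time $t\ge T/2$. At that time $\theta\ge\Theta-1$ on an interval of length $\min\{m/2,\norm{\theta_y}_2^{-2}\}$, and $\norm{\theta_y}_2^2\le C_TQ$. By \eqref{eq:exp} and \eqref{eq:H1},
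\[
\mathrm e^{\delta b\Theta}\le C_T(1+Q),\qquad\text{hence}\qquad\Theta\le C_T\Theta^{\alpha/2}\log\Theta .
\]
Since $\alpha<2$, we conclude that $\Theta\le C_T$.

\emph{Step 5: the specific volume.} Now \eqref{eq:H1} bounds $u_y$ and $\theta_y$ in $L^\infty_tL^2$, and $P$ in $L^2_tH^1$. Differentiating $v_t=Z-\theta^{-\alpha}Pv$ in $y$ gives
\[
\frac{\dd}{\dd t}\norm{v_y}_2\le C_T\bigl(1+\norm P_{H^1}\bigr)\bigl(1+\norm{v_y}_2\bigr).
\]
Gronwall's inequality finishes the proof.
\end{proof}

\section{Construction and continuation}\label{sec:construction}

\begin{lemma}\label{lem:local}
Assume \textup{(H1)}, and also $u_0,\theta_0-1\in H_0^1$ in case \eqref{W}. There is a unique strong solution on an interval $[0,T_0]$, where $T_0$ depends only on $m$, the coefficients, the $H^1$ norms of the data, and lower bounds for $v_0$ and $\theta_0$.
\end{lemma}

\begin{proof}
This is the standard fixed-point argument. Let $\mathcal V=L^\infty_tH^1\cap L^2_tH^2\cap H^1_tL^2$ on $(0,T_0)$, with $T_0\le1$. Interpolation gives
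\begin{equation}\label{eq:interp}
\norm{f_y}_{L^4_{y,t}}\le C_0T_0^{1/8}\norm f_{\mathcal V},\qquad
\norm{f_y}_{L^2_tL^\infty}+\norm{f-f(0)}_{L^\infty_{y,t}}\le C_0T_0^{1/4}\norm f_{\mathcal V}.
\end{equation}
Take $(\hat u,\hat\theta)$ with the given initial values in the ball of radius $L$ of $\mathcal V^2$. Put $v=v_0+\int_0^t\hat u_y\dd s$, $a=\hat\theta^\alpha/v$ and $p=\hat\theta/v$. For small $T_0$, the functions $v$ and $\hat\theta$ stay within a factor $2$ of their initial values. Also $a$ and $p$ are bounded in $L^\infty_tH^1\cap H^1_tL^2$ in terms of $L$. Solve successively the linear problems
\[
u_t=(au_y-p)_y,\qquad b\theta_t=(ka\theta_y)_y+au_y^2-pu_y,
\]
with the corresponding boundary conditions.

Test with $u_t$ and $\theta_t$, and recover the second derivatives from the equations. By \eqref{eq:interp}, every term containing a derivative of $a$ or $p$, and the source $au_y^2-pu_y$, carries a positive power of $T_0$. Hence the ball is invariant if $L$ is large in terms of the data and $T_0$ is then small.

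The $L^2$ energy estimate for the difference of two iterates has a factor $C(L)T_0^{1/4}$ on its right-hand side, again by \eqref{eq:interp}. So the map is a contraction in $L^\infty_tL^2\cap L^2_tH^1$, and the ball is closed in that norm. The same estimate gives uniqueness. Continuity in $H^1$ follows from membership in $\mathcal V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:W} and of the existence part of Theorem~\ref{thm:F}]
Choose $\varepsilon_0$ so that Propositions~\ref{prop:N}, \ref{prop:lower} and~\ref{prop:density} apply. It depends only on $\alpha,b,k$. Suppose that the maximal existence time $T$ is finite. Propositions~\ref{prop:lower} and~\ref{prop:density} bound $\theta$ and $v$ from below on $[0,T)$, and Proposition~\ref{prop:higher} bounds the $H^1$ norms. Lemma~\ref{lem:local} then extends the solution beyond $T$, a contradiction. In the original units, Propositions~\ref{prop:N}, \ref{prop:lower} and~\ref{prop:density} give \eqref{eq:F-uniform}, \eqref{eq:F-density}, and the bound $\theta\ge\bt/2$ in case \eqref{W}.
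\end{proof}

\section{Convergence to a free expansion}\label{sec:large}

\begin{proof}[Proof of \eqref{eq:F-limit}]
Under \eqref{F}, Proposition~\ref{prop:density} shows that $P,J,\sigma,r\in L^1(I\times(0,\infty))$ and $v\le C_0(1+t)$. Let $(g,\Phi,f)$ be either $(\Gamma,J,\sigma)$ or $(w,-P,r)$, and put $\Bcal(t)=\iint|g(y)-g(z)|\dd y\dd z$. Lemma~\ref{lem:kato}(a) with $\chi=1$ gives $\Bcal'\le2m\norm f_1$, so $\Bcal$ has a limit as $t\to\infty$. On the other hand,
\[
\Bcal\le m^2\norm{g_y}_1\le C_0(1+t)\norm\Phi_1 .
\]
Thus $\Bcal/(1+t)$ is integrable, and the limit is zero. The mean of $g$ also converges, since $\frac{\dd}{\dd t}\int g\dd y=\int f\dd y$. Hence $\Gamma$ and $w$ converge in $L^1$ to constants.

By \eqref{eq:energy}, $\theta$ cannot tend to infinity in measure. So $\theta$ converges in measure to a constant $\theta_\infty\ge1/2$, and $Z=1+(1-\alpha)\Gamma$ converges in $L^1$ to $Z_\infty=\theta_\infty^{1-\alpha}$. This gives the limit of $u=w+\int_0^yZ\dd z$. Finally,
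\[
\Bigl\|v(t)-v_0-\int_0^tZ\dd s\Bigr\|_1\le C_0\int_0^t(1+s)\norm P_1\dd s=o(t),
\]
so $v/t\to Z_\infty$ in $L^1$. Returning to the original units completes the proof of Theorem~\ref{thm:F}.
\end{proof}

\end{document}
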